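\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Coherent systems of small slope]{Coherent systems of small slope without parameter counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bradlow, Garc\'{\i}a-Prada, Mercat, Mu\~noz and Newstead determined which moduli spaces of $\alpha$-stable coherent systems of slope at most $2$ on a curve of genus $g\ge2$ are non-empty, and showed that these are irreducible. We give short proofs of their theorems. Irreducibility comes from an explicit one-parameter deformation, and existence from one inequality supplied by the Petri map. No existence theorem of higher rank Brill--Noether theory is assumed. The argument also shows that the moduli spaces are smooth for every $\alpha$.
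\end{abstract}
\maketitle

\section{Introduction}

Fix a smooth complex projective curve $C$ of genus $g\ge2$, with canonical bundle $K$. A vector bundle $E$ of rank $n$ and degree $d$ on $C$, together with a $k$-dimensional subspace $V\subset H^0(E)$, is a \emph{coherent system} of \emph{type} $(n,d,k)$. For each $\alpha>0$, the $\alpha$-stable systems of this type have a moduli space $G(\alpha;n,d,k)$, of expected dimension
$$\beta(n,d,k)=n^2(g-1)+1-k(k-d+n(g-1)).$$
For $0<d\le2n$, the questions of irreducibility and non-emptiness were settled by Bradlow, Garc\'{\i}a-Prada, Mercat, Mu\~noz and Newstead \cite{BGMMN2}. The answer is governed by the inequality
\begin{equation}\label{bound}
k\le n+\frac1g(d-n).
\end{equation}

In \cite{BGMMN2}, irreducibility is obtained by counting parameters for extensions of coherent systems. Non-emptiness is deduced from the existence theorems of \cite{BGN,M1,M2,BGMMN1}, which rest on further constructions and counts. Hyperelliptic curves with $d=2n$ require three more constructions by extensions \cite[section 6]{BGMMN2}. This is also the route described in the survey \cite{N}, and we know of no other. Here we prove all three main theorems of \cite{BGMMN2} (Theorems 4.4, 5.4 and 5.5 there) without any of these ingredients.

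To state them, let $B(n,d,k)$ be the set of stable bundles of rank $n$ and degree $d$ with $h^0\ge k$. Let $U^s(n,d,k)$ be the set of systems of type $(n,d,k)$ which are $\alpha$-stable for every $\alpha>0$ with $\alpha(n-k)<d$, and let $U(n,d,k)$ be the subset on which $E$ is stable.

\medskip\noindent{\bf Theorem \ref{thm:irr}.} {\em
Let $0<d\le2n$ and $\alpha>0$, and assume that $G=G(\alpha;n,d,k)$ is non-empty. Then $G$ is smooth and irreducible, and $h^0(E^*)=0$ at all its points. At a general point, the evaluation map $V\otimes\cO\to E$ is
\begin{itemize}
\item[(a)] injective, with locally free cokernel $Q$ and $h^0(Q^*)=0$, if $k<n$;
\item[(b)] injective, with torsion cokernel, if $k=n$;
\item[(c)] surjective, if $k>n$.
\end{itemize}
The dimension of $G$ is $\beta(n,d,k)$, unless $C$ is hyperelliptic, $d=2n$, $k=n+1$ and $n<g-1$, in which case $G$ is a point.}

\medskip\noindent{\bf Theorem \ref{thm:ne}.} {\em
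Let $n\ge2$ and $0<d\le2n$. Then $U^s(n,d,k)$ is non-empty in each of the following cases:
\begin{itemize}
\item[(i)] \eqref{bound} holds and $(n,d,k)\ne(n,n,n)$;
\item[(ii)] $C$ is not hyperelliptic and $(n,d,k)=(g-1,2g-2,g)$;
\item[(iii)] $C$ is hyperelliptic, $d=2n$, $k=n+1$ and $n\le g-1$.
\end{itemize}
In these cases, $U(n,d,k)$ is empty if and only if $C$ is hyperelliptic, $d=2n$ and $k>n$. Outside these cases, $B(n,d,k)$ and all the spaces $G(\alpha;n,d,k)$ are empty.}

\medskip
The second statement combines the two non-emptiness theorems of \cite{BGMMN2}. The first adds smoothness, which \cite[Corollary 4.5 and Remark 4.6]{BGMMN2} gives for large $\alpha$, leaving open the reducedness of the exceptional points.

There are three steps. Write $N$ and $Q$ for the kernel and cokernel of the evaluation map. First, apart from some explicit exceptions, an $\alpha$-stable system has $H^0(N\otimes K)=0$, and this forces its Petri map to be injective (Lemma \ref{lem:petri}). Secondly, the same vanishing turns any homomorphism $u:N\to Q$ into a deformation which replaces $Q$ by $Q/u(N)$ (Lemma \ref{lem:deform}). So in general $N=0$ or $Q=0$, and irreducibility follows. Thirdly, if the bundle of a general system has a subbundle $E_1$ with quotient $E_2$, then $\Hom(E_2,E_1\otimes K)$ lies in the image of the Petri map. For a destabilising subbundle this contradicts Riemann--Roch (Proposition \ref{prop:stable}), by a computation which covers the whole range $0<d\le2n$ at once.

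Several ideas are borrowed. The derivation of \eqref{bound} from $H^0(N\otimes K)=0$ is due to Mercat \cite[Chapitre 2]{M1}, who also proved injectivity of the Petri map when $E$ is stable. The minimal subspace of sections in Lemma \ref{lem:petri} is a device used by Butler \cite{Bu}. Lemmas \ref{lem:pos}, \ref{lem:exc} and \ref{lem:alpha} and Proposition \ref{prop:dich} adapt arguments of \cite{BGMMN1,BGMMN2}, and the bounds of Lemma \ref{lem:hyp} are known (compare \cite{BGN,BMNO,M2}). The systems of Lemma \ref{lem:std} are those studied in \cite{BGN,M1}. The lifting of an extension in Lemma \ref{lem:deform} goes back to Happel and Ringel \cite{HR}. The principle that subobjects of a general object deform with it is familiar for bundles \cite{La} and for quivers \cite{S}. The inequality it yields here is closely related to the positivity of the number $C_{12}$ of \cite{BGMN}, which is applied to the stability of $E$ in \cite{BBN}. All the statements just mentioned are proved below.

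Section \ref{sec:basic} lists the general results which we quote. Section \ref{sec:small} establishes \eqref{bound} and the injectivity of the Petri map. The two theorems are proved in sections \ref{sec:irr} and \ref{sec:ne}. We always take $k\ge1$, although subsystems and quotients may have no sections. When $C$ is hyperelliptic, $L$ denotes the line bundle of its $g^1_2$, so that $K\cong L^{g-1}$.

\section{Definitions and basic facts}\label{sec:basic}

A \emph{subsystem} $(E',V')$ of $(E,V)$ consists of a non-zero subsheaf $E'\subset E$ and a subspace $V'\subset V\cap H^0(E')$. Its type is written $(n',d',k')$. Put $\mu(E)=d/n$ and $\mu_\alpha(E,V)=(d+\alpha k)/n$. The system is \emph{$\alpha$-stable} if all proper subsystems have smaller $\mu_\alpha$. Equivalently, all proper non-zero quotient bundles, equipped with the image of $V$, have larger $\mu_\alpha$. This condition is open in families, and it holds for small $\alpha>0$ if $E$ is stable. A non-zero homomorphism $X\to Y$ of $\alpha$-stable systems with $\mu_\alpha(X)\ge\mu_\alpha(Y)$ is an isomorphism (Schur's lemma). See \cite[section 2]{BGMN} for these generalities.

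We reserve the letters $N$ and $Q$ for the sheaves in the evaluation sequence
$$0\lra N\lra V\otimes\cO\lra E\lra Q\lra0,$$
and call $(E,V)$ \emph{injective} if $N=0$ and \emph{generated} if $Q=0$. Composition with evaluation defines the \emph{Petri map}
$$P:V\otimes\Hom(E,K)=\Hom(E,V\otimes K)\lra\Hom(E,E\otimes K).$$
Its kernel is $\Hom(E,N\otimes K)$, and its Serre dual is the cup product $H^1(\End E)\to\Hom(V,H^1(E))$.

Besides textbook material on bundles, Quot schemes and base change, we use four facts.
\begin{itemize}
\item[(F1)] The tangent space of $G(\alpha;n,d,k)$ at $(E,V)$ has dimension $\beta(n,d,k)+\dim\ker P$, and the moduli space is smooth there if $P$ is injective \cite{He}, \cite[section 3]{BGMN}.
\item[(F2)] Any two coherent sheaves on $C$ of the same rank and degree belong to a flat family over an irreducible variety. Stable bundles exist in every positive rank and every degree. See \cite[Appendix A]{Ho}.
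\item[(F3)] The dual $D(K)$ of the kernel of $H^0(K)\otimes\cO\to K$ is semistable. If $C$ is not hyperelliptic, it is stable and $h^0(D(K))=g$ \cite[Corollary 3.5 and Remark 3.6]{PR}.
\item[(F4)] Let $f:Z\to S$ be a morphism of complex schemes of finite type, with $S$ smooth and irreducible. The set of points $z$ at which $T_zZ\to T_{f(z)}S$ is not surjective has non-dense image in $S$ \cite[III.10.6]{Ha}.
\end{itemize}

Call a coherent sheaf \emph{positive} if all its non-zero quotients have positive degree. It is enough to test locally free quotients. A positive sheaf has no non-zero homomorphism to $\cO$.

\begin{lemma}\label{lem:pos}
{\rm(a)} If $Q$ is positive and $(\cO,H^0(\cO))$ is not a direct summand of $(E,V)$, then $E$ is positive.

{\rm(b)} If $(E,V)$ is $\alpha$-stable and $d>0$, then $Q$ and $E$ are positive. In particular $h^0(E^*)=0$.
\end{lemma}

\begin{proof}
(a) Suppose that $F\neq0$ is a quotient bundle of $E$ with $\deg F\le0$. The subsheaf $F'\subset F$ generated by $V$ has degree $\ge0$, and $F/F'$ is a quotient of $Q$. So $F=F'$ is generated of degree $0$, hence trivial. Thus some homomorphism $E\to\cO$ is non-zero on $V$, and it splits off $(\cO,H^0(\cO))$.

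(b) If $F\ne0$ is a quotient bundle of $Q$, then $(F,0)$ is a proper quotient of $(E,V)$, so $\mu(F)>\mu_\alpha(E,V)>0$. Now apply (a), noting that stable systems are indecomposable.
\end{proof}

\section{Coherent systems of slope at most $2$}\label{sec:small}

\begin{definition}
A system $(E,V)$ is \emph{$K$-injective} if the multiplication map $V\otimes H^0(K)\to H^0(E\otimes K)$ is injective, that is, if $h^0(N\otimes K)=h^1(N^*)=0$.
\end{definition}

This property passes to subsystems.

\begin{lemma}\label{lem:bound}
A $K$-injective system with $h^0(E^*)=0$ satisfies \eqref{bound}.
\end{lemma}

\begin{proof}
We have $gk\le h^0(E\otimes K)=d+n(g-1)$.
\end{proof}

\begin{lemma}\label{lem:petri}
If $(E,V)$ is $\alpha$-stable and $K$-injective, with $0<d\le2n$, then its Petri map is injective.
\end{lemma}

\begin{proof}
Suppose that there is a non-zero map $E\to N\otimes K$. Write its image as $N'\otimes K$, with $N'\subset N$ of rank $r$. Since $E$ is positive, $\deg N'^*<r(2g-2)$. Also $h^1(N'^*)=h^0(N'\otimes K)=0$, so $h^0(N'^*)<r(g-1)$.

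Let $V'\subset V$ be the smallest subspace with $N'\subset V'\otimes\cO$, and let $E'\subset E$ be the subsheaf which it generates. By minimality, $V'^*\to H^0(N'^*)$ is injective, so $k'<r(g-1)$. As $E'$ is a quotient of $(V'\otimes\cO)/N'$, the same injectivity gives $h^0(E'^*)=0$, and
$$k'-n'\ge r>\frac{k'}{g-1}>\frac{n'}g.$$
Lemma \ref{lem:bound} now gives $d'-n'\ge g(k'-n')>n'$. Applying that lemma also to $(E,V)$, we find
$$\frac{d'}{n'}>2\ge\frac dn,\qquad \frac{k'}{n'}>1+\frac1g\ge\frac kn,$$
contrary to $\alpha$-stability.
\end{proof}

Next we describe the exceptions to $K$-injectivity. Let $A$ be either $K$, with $a=g-1$, or, on a hyperelliptic curve, $L^a$ with $1\le a\le g-1$. The sequence
\begin{equation}\label{span}
0\lra A^*\lra H^0(A)^*\otimes\cO\lra D(A)\lra0
\end{equation}
defines a generated system $X_A=(D(A),H^0(A)^*)$ of type $(a,2a,a+1)$. We call these systems \emph{exceptional}. Their types are distinct and violate \eqref{bound}. For $A=L^a$ the sequence is pulled back from $\mathbb P^1$, and $D(L^a)\cong L^{\oplus a}$. Together with (F3), this shows that $D(A)$ is always semistable.

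\begin{lemma}\label{lem:exc}
{\rm(a)} $X_A$ is $\alpha$-stable for all $\alpha>0$.

{\rm(b)} The kernel of its Petri map has dimension $a(g-1-a)=-\beta(a,2a,a+1)$.

{\rm(c)} If $V\otimes H^0(A)\to H^0(E\otimes A)$ is not injective, there is a non-zero homomorphism $X_A\to(E,V)$.
\end{lemma}

\begin{proof}
(a) A quotient bundle of rank $0<b<a$ has slope $\ge2$, so at least $b+1$ sections are needed to generate it, and $(b+1)/b>(a+1)/a$.

(b) The kernel is $\Hom(D(A),A^*\otimes K)$. This is zero for $A=K$, and is $H^0(L^{g-2-a})^{\oplus a}$ for $A=L^a$.

(c) An element of the kernel is a linear map $H^0(A)^*\to V$ for which the induced map $H^0(A)^*\otimes\cO\to E$ vanishes on $A^*$. Now use \eqref{span}.
\end{proof}

\begin{lemma}\label{lem:hyp}
Let $C$ be hyperelliptic, and let $E$ be semistable of rank $n$ and slope $2$.

{\rm(a)} $h^0(E\otimes L^j)\le(j+2)n$ for $0\le j\le g-1$.

{\rm(b)} If $E$ is stable and $n\ge2$, then $h^0(E)\le n$.
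\end{lemma}

\begin{proof}
The sequence $0\to L^*\to\cO^{\oplus2}\to L\to0$ shows that $h(j)=h^0(E\otimes L^j)$ is a convex function of $j\in\mathbb Z$. By semistability and Riemann--Roch, $h(-2)=0$ and $h(g-1)=(g+1)n$, which gives (a). In (b) we have $\Hom(L,E)=\Hom(E,L)=0$, so $h(-1)=0$ and $h(g-2)=(g-1)n$. Hence $h(0)\le n$.
\end{proof}

\begin{proposition}\label{prop:dich}
An $\alpha$-stable system with $0<d\le2n$ is either exceptional, or is $K$-injective and satisfies \eqref{bound}.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:pos} and \ref{lem:bound}, it suffices to exclude an $\alpha$-stable $(E,V)$ which is neither $K$-injective nor exceptional. For such a system, Lemma \ref{lem:exc} and Schur's lemma give $\mu_\alpha(E,V)>\mu_\alpha(X_K)$, so $k/n>g/(g-1)$.

Let $E_2$ be a stable quotient bundle of $E$ of minimal slope. Let $V_2$ be the image of $V$, and $(n_2,d_2,k_2)$ the type of $(E_2,V_2)$. Since $0<\mu(E_2)\le\mu(E)\le2$, the $\alpha$-stability of $(E,V)$ gives
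\begin{equation}\label{many}
\frac{k_2}{n_2}\ge\frac kn>\frac g{g-1}>1+\frac1g.
\end{equation}
By Lemma \ref{lem:bound}, $(E_2,V_2)$ is not $K$-injective, so there is a non-zero map $D(K)\to E_2$. Hence $\mu(E_2)=2$, and $E$ is semistable of slope $2$.

If $C$ is not hyperelliptic, then (F3) gives $E_2\cong D(K)$, $n_2=g-1$ and $k_2\le g$. This contradicts \eqref{many}.

If $C$ is hyperelliptic, take the least $a\ge1$ for which $V\otimes H^0(L^a)\to H^0(E\otimes L^a)$ is not injective. Then $a\le g-1$, and Lemma \ref{lem:hyp}(a) gives
$$ak\le h^0(E\otimes L^{a-1})\le(a+1)n.$$
Thus $\mu_\alpha(E,V)\le\mu_\alpha(X_{L^a})$. Lemma \ref{lem:exc} and Schur's lemma now give $(E,V)\cong X_{L^a}$, again a contradiction.
\end{proof}

\section{Irreducibility}\label{sec:irr}

The main point is the following construction.

\begin{lemma}\label{lem:deform}
Let $(E,V)$ be $K$-injective and let $u\in\Hom(N,Q)$. There is a family $(E_t,V)$ over a neighbourhood of $0\in\mathbb A^1$, with $(E_0,V)=(E,V)$, whose evaluation map has cokernel $Q/u(N)$ for $t\ne0$.
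\end{lemma}

\begin{proof}
The bundle $E$ is an extension of $Q$ by $(V\otimes\cO)/N$. Since $\Ext^2(Q,N)=0$, this extension is induced from an extension
$$0\lra V\otimes\cO\lra\widetilde E\lra Q\lra0.$$
Thus $E=\widetilde E/N$. In particular $\widetilde E$ is locally free, and the inclusion $\iota:N\to\widetilde E$ is injective on fibres. Since $\Ext^1(N,V\otimes\cO)=V\otimes H^1(N^*)=0$, the map $u$ lifts to $\tilde u:N\to\widetilde E$. Put
$$E_t=\widetilde E/(\iota+t\tilde u)(N).$$
For $t$ near $0$ this is a family of vector bundles, and $V\to H^0(E_t)$ is injective. The cokernel of $V\otimes\cO\to E_t$ is that of $tu:N\to Q$.
\end{proof}

\begin{lemma}\label{lem:family}
Consider two $K$-injective systems of the same type, each with $h^0(E^*)=0$. If both are injective, or both are generated, they belong to one family over an irreducible variety.
\end{lemma}

\begin{proof}
In the injective case, the two sheaves $Q$ satisfy $\Hom(Q,\cO)=0$. By (F2) and semicontinuity, they lie in an irreducible flat family $(Q_t)$ with $\Hom(Q_t,\cO)=0$ for all $t$. The spaces $\Ext^1(Q_t,\cO^{\oplus k})$ then form a vector bundle, whose total space carries a universal extension. Take the open subset where the middle term is locally free.

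In the generated case, the two bundles $N^*$ lie similarly in an irreducible family of bundles $(D_t)$ with $h^1(D_t)=h^0(D_t^*)=0$. The spaces $\Hom(\cO^{\oplus k},D_t)$ form a vector bundle. Over the open subset of surjections $q$, the maps $\cO^{\oplus k}\to(\ker q)^*$ give the required family.
\end{proof}

\begin{definition}
Assume $0<d\le2n$ and \eqref{bound}. A system of type $(n,d,k)$ is \emph{standard} if $h^0(E^*)=0$ and
\begin{itemize}
\item for $k<n$: it is injective and $Q$ is a stable bundle;
\item for $k=n$: it is injective;
\item for $k>n$: it is generated and $N$ is a stable bundle.
\end{itemize}
\end{definition}

This condition is open in families. It includes no stability requirement on $E$ or on $(E,V)$.

\begin{lemma}\label{lem:std}
Assume $0<d\le2n$ and \eqref{bound}. Then standard systems exist. For any such system, $E$ is positive, and $\Hom(F,N\otimes K)=0$ if $F$ is positive or $F=\cO$. In particular the system is $K$-injective and its Petri map is injective.
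\end{lemma}

\begin{proof}
If $k<n$, choose a stable bundle $Q$ of rank $n-k$ and degree $d$. If $k=n$, let $Q$ be the structure sheaf of $d$ distinct points. By \eqref{bound},
$$\dim\Ext^1(Q,\cO)=d+(n-k)(g-1)\ge k.$$
So $k$ general classes define an extension $0\to\cO^{\oplus k}\to E\to Q\to0$ with $E$ locally free, and their linear independence gives $h^0(E^*)=0$.

If $k>n$, then $g(k-n)\le d-n\le d/2$. A stable bundle $D$ of rank $k-n$ and degree $d$ therefore has slope $\ge2g$. It is generated by its sections, and $h^0(D)=d-(k-n)(g-1)\ge k$. Since $k>\rk D$, a general $k$-dimensional subspace $V^*\subset H^0(D)$ generates $D$. Let $E^*$ be the kernel of $V^*\otimes\cO\to D$. Then $h^0(E^*)=0$, and dualising gives a standard system with $N=D^*$.

For any standard system, $Q$ is positive, hence so is $E$ by Lemma \ref{lem:pos}(a). Finally, $N\otimes K$ is either zero or stable of slope $\le-2$.
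\end{proof}

\begin{theorem}\label{thm:irr}
Let $0<d\le2n$ and $\alpha>0$, and assume that $G=G(\alpha;n,d,k)$ is non-empty. Then $G$ is smooth and irreducible, and $h^0(E^*)=0$ at all its points. At a general point, the evaluation map is
\begin{itemize}
\item[(a)] injective, with locally free cokernel $Q$ and $h^0(Q^*)=0$, if $k<n$;
\item[(b)] injective, with torsion cokernel, if $k=n$;
\item[(c)] surjective, if $k>n$.
\end{itemize}
The dimension of $G$ is $\beta(n,d,k)$, unless $C$ is hyperelliptic, $d=2n$, $k=n+1$ and $n<g-1$, in which case $G$ is a point.
\end{theorem}

\begin{proof}
Lemma \ref{lem:pos} gives $h^0(E^*)=0$. If \eqref{bound} fails, Proposition \ref{prop:dich} shows that $G$ consists of one exceptional system, which is generated. By (F1) and Lemma \ref{lem:exc}(b), the tangent space is zero, and $\beta=0$ exactly when $n=g-1$.

Now assume \eqref{bound}. All points of $G$ are $K$-injective, so $G$ is smooth of dimension $\beta(n,d,k)$ by Lemma \ref{lem:petri} and (F1).

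In any non-empty open subset of $G$, choose $(E,V)$ for which the pair of non-negative integers $(\rk Q,\deg Q)$ is lexicographically least. Lemma \ref{lem:deform} shows that $\Hom(N,Q)=0$, whence
$$0\ge\chi(N^*\otimes Q)=\rk Q\cdot\chi(N^*)+\rk N\cdot\deg Q.$$
Here $\chi(N^*)=h^0(N^*)\ge0$, and $\deg Q>0$ unless $Q=0$, by Lemma \ref{lem:pos}. So $N=0$ or $Q=0$. As $d>0$, the first alternative occurs when $k\le n$ and the second when $k>n$.

Such systems are therefore dense in $G$. By Lemma \ref{lem:family} and openness of $\alpha$-stability, any two of them lie on a common irreducible component. Hence $G$ is irreducible. Applying Lemma \ref{lem:family} to one of them and a standard system, we obtain a system which is both $\alpha$-stable and standard. So the general point of $G$ is standard, which proves (a), (b) and (c).
\end{proof}

\section{Non-emptiness}\label{sec:ne}

For a standard system, everything reduces to the stability of $E$.

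\begin{lemma}\label{lem:alpha}
Let $(E,V)$ be standard.

{\rm(a)} If $k>n$ and $E$ is semistable, then $k'/n'<k/n$ for every proper subsystem. Consequently $(E,V)\in U^s(n,d,k)$.

{\rm(b)} If $E$ is stable, then $(E,V)\in U(n,d,k)$.
\end{lemma}

\begin{proof}
(a) Suppose that $k'/n'\ge k/n$, and let $N'\subset N$ be the kernel of $V'\otimes\cO\to E'$. Then $\rk N'\ge k'-n'\ge n'(k-n)/n$. The image of $V'\otimes\cO$ has degree at most $n'd/n$ by semistability, so $\deg N'\ge-n'd/n$. Thus $\mu(N')\ge-d/(k-n)=\mu(N)$, and $N'=N$ since $N$ is stable. Now $(V/V')\otimes\cO$ is a quotient of $E$. Since $h^0(E^*)=0$, we get $V'=V$, and so $E'=E$.

(b) The case $k>n$ follows from (a). If $k=n$, all subsystems have $k'\le n'$, and the assertion is clear. If $k<n$, put $c=d/(n-k)$, so that $\mu(Q)=c=\mu_c(E,V)$. For any subsystem, $E'\cap(V\otimes\cO)$ has degree $\le0$ and rank $\ge k'$. The image of $E'$ in $Q$ thus has rank $\le n'-k'$ and degree $\ge d'$. Hence $d'\le c(n'-k')$, that is, $\mu_c(E',V')\le\mu_c(E,V)$. For $E'\ne E$ we also have $\mu(E')<\mu(E)$. Linearity in $\alpha$ gives $\alpha$-stability for $0<\alpha<c$.
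\end{proof}

Below, \emph{very general} means outside a countable union of proper closed subsets.

\begin{lemma}\label{lem:general}
A system with injective Petri map belongs to a family over an irreducible variety whose very general member $(E,V)$ has the following property:
\begin{itemize}
\item[$(*)$] for every exact sequence of bundles $0\to E_1\to E\to E_2\to0$, the subspace $\Hom(E_2,E_1\otimes K)$ of $\Hom(E,E\otimes K)$ is contained in $\im P$.
\end{itemize}
\end{lemma}

\begin{proof}
Place the underlying bundle in a family $(E_t)$ over a smooth variety $R$, with surjective Kodaira--Spencer maps $\kappa:T_tR\to H^1(\End E_t)$. An open subset of a Quot scheme will do. After shrinking $R$, the cohomology of the family is computed by a matrix $\gamma(t):\CC^p\to\CC^q$ of regular functions. The scheme
$$S=\{(t,v_1,\dots,v_k):\ \gamma(t)v_i=0,\ v_1,\dots,v_k\text{ independent}\}$$
carries a family of coherent systems containing the given one. The derivative of its equations is
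$$(\tau,w_1,\dots,w_k)\longmapsto\big((\partial_\tau\gamma)v_i+\gamma(t)w_i\big)_i,$$
and the class of $(\partial_\tau\gamma)v_i$ in $\operatorname{coker}\gamma(t)=H^1(E_t)$ is the cup product $\kappa(\tau)\cdot v_i$. Since cup product is dual to $P$, the derivative is surjective wherever $P$ is injective. Moreover the image of $T_sS$ in $H^1(\End E_t)$ is the annihilator $(\im P)^\perp$. Replace $S$ by a smooth irreducible neighbourhood of the given point.

Apply (F4) to the relative Quot schemes over $S$, one for each rank and degree. At a very general $s\in S$, every subbundle $E_1\subset E$ then extends to first order along every tangent vector. Each $\xi\in(\im P)^\perp$ is therefore represented by a cocycle of endomorphisms preserving $E_1$. Such a cocycle has zero trace pairing with $\Hom(E_2,E_1\otimes K)$, and $(*)$ follows.
\end{proof}

\begin{proposition}\label{prop:stable}
Let $(E,V)$ be a standard system with property $(*)$, of type $(n,d,k)\ne(n,n,n)$. Then either $E$ is stable, or $C$ is hyperelliptic and $E$ is semistable of slope $2$ with $L$ as a quotient.
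\end{proposition}

\begin{proof}
Suppose that $E$ is not stable. Let $E_2$ be a stable quotient bundle of minimal slope, with kernel $E_1\ne0$. If $C$ is hyperelliptic and $E_2\cong L$, the second alternative holds. We assume that this is not so, and derive a contradiction.

Write $n_i$ and $\mu_i$ for the rank and slope of $E_i$. Put $V_1=V\cap H^0(E_1)$ and $k_1=\dim V_1$. Since $E$ is positive, $0<\mu_2\le\mu(E)\le\mu_1$. The bundle $E_1$ is positive too, since a quotient bundle of $E_1$ of degree $\le0$ would produce a quotient of $E$ of slope $<\mu_2$. By Proposition \ref{prop:dich}, applied for small $\alpha$, either $(E_2,H^0(E_2))$ is $K$-injective, or $C$ is not hyperelliptic and this system is $X_K$. In both cases its Petri map $P_2$ is injective, by Lemmas \ref{lem:petri} and \ref{lem:exc}(b). (If $H^0(E_2)=0$, both injectivity statements are trivial.)

Let $\theta\in\Hom(E_2,E_1\otimes K)$. By $(*)$, $\theta=P(\psi)$ for some $\psi:E\to V\otimes K$. Since $\theta$ vanishes on $E_1$, the map $\psi$ sends $E_1$ into $N\otimes K$. By Lemma \ref{lem:std} it vanishes on $E_1$, so $\psi\in V\otimes\Hom(E_2,K)$. Since $\theta$ takes values in $E_1\otimes K$, the image of $\psi$ in $H^0(E_2)\otimes\Hom(E_2,K)$ lies in $\ker P_2=0$. Thus $\psi\in V_1\otimes\Hom(E_2,K)$. With Riemann--Roch, this gives
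\begin{equation}\label{key}
n_1n_2(g-1+\mu_1-\mu_2)\le\dim\Hom(E_2,E_1\otimes K)\le k_1\,h^1(E_2).
\end{equation}

Suppose first that $(E_2,H^0(E_2))$ is $K$-injective. Put $x_i=(\mu_i-1)/g$, so that $x_1\ge x_2>-1/g$. Lemma \ref{lem:bound} gives $k_1\le n_1(1+x_1)$ and $h^0(E_2)\le n_2(1+x_2)$. The latter is equivalent to $h^1(E_2)\le n_2(g-1)(1-x_2)$. So \eqref{key} yields
\begin{align*}
0&\ge g-1+g(x_1-x_2)-(g-1)(1+x_1)(1-x_2)\\
&=(x_1-x_2)\big(1+(g-1)x_2\big)+(g-1)x_2^2.
\end{align*}
Hence $x_1=x_2=0$, and then \eqref{key} forces $k_1=n_1$. Now $d=n$, so $k<n$ by \eqref{bound} and the hypothesis on the type. Therefore $V\otimes\cO$ is a subbundle of $E$, and $E_1=V_1\otimes\cO$. This contradicts $\mu_1>0$.

In the remaining case, $C$ is not hyperelliptic and $E_2\cong D(K)$. Then $E$ is semistable, $\mu_1=\mu_2=2$, $n_2=g-1$ and $h^1(E_2)=g^2-3g+3$. Moreover $k_1/n_1<1+1/g$: this follows from injectivity if $k\le n$, and from Lemma \ref{lem:alpha}(a) and \eqref{bound} if $k>n$. So \eqref{key} gives
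$$g(g-1)^2<(g+1)(g^2-3g+3).$$
This says that $g<3$, which is impossible for a non-hyperelliptic curve.
\end{proof}

\begin{theorem}\label{thm:ne}
Let $n\ge2$ and $0<d\le2n$. Then $U^s(n,d,k)$ is non-empty in each of the following cases:
\begin{itemize}
\item[(i)] \eqref{bound} holds and $(n,d,k)\ne(n,n,n)$;
\item[(ii)] $C$ is not hyperelliptic and $(n,d,k)=(g-1,2g-2,g)$;
\item[(iii)] $C$ is hyperelliptic, $d=2n$, $k=n+1$ and $n\le g-1$.
\end{itemize}
In these cases, $U(n,d,k)$ is empty if and only if $C$ is hyperelliptic, $d=2n$ and $k>n$. Outside these cases, $B(n,d,k)$ and all the spaces $G(\alpha;n,d,k)$ are empty.
\end{theorem}

\begin{proof}
We deal with emptiness first. For a system of type $(n,n,n)$, the determinant of the evaluation map vanishes somewhere, so some non-zero section in $V$ has a zero. This gives a subsystem of type $(1,1,1)$, and the system is never $\alpha$-stable. Together with Proposition \ref{prop:dich}, this shows that every $G(\alpha;n,d,k)$ is empty outside (i)--(iii). So is $B(n,d,k)$, since a stable bundle with $k$ independent sections gives an $\alpha$-stable system for small $\alpha$. If $C$ is hyperelliptic and $k>n$, then $U(n,2n,k)$ is empty by Lemma \ref{lem:hyp}(b).

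In case (ii), $X_K\in U(n,d,k)$, and in case (iii), $X_{L^n}\in U^s(n,d,k)$, by Lemma \ref{lem:exc}(a) and (F3).

In case (i), choose a standard system by Lemma \ref{lem:std}. By Lemma \ref{lem:general}, it deforms to a standard system $(E,V)$ with property $(*)$. If $C$ is not hyperelliptic or $d<2n$, Proposition \ref{prop:stable} shows that $E$ is stable, and $(E,V)\in U(n,d,k)$ by Lemma \ref{lem:alpha}(b). If $C$ is hyperelliptic, $d=2n$ and $k>n$, it shows that $E$ is semistable, and $(E,V)\in U^s(n,d,k)$ by Lemma \ref{lem:alpha}(a).

Finally let $C$ be hyperelliptic, $d=2n$ and $k\le n$. Choose an effective line bundle $M\not\cong L$ of degree $2$. The bundle $M^{\oplus n}$, with one non-zero section from each of $k$ summands, is an injective system whose bundle has no non-zero map to $\cO$ or to $L$. By Lemmas \ref{lem:family} and \ref{lem:std} and semicontinuity, some standard system has $\Hom(E,L)=0$. Its very general deformation in Lemma \ref{lem:general} is standard and satisfies both $(*)$ and $\Hom(E,L)=0$. By Proposition \ref{prop:stable} and Lemma \ref{lem:alpha}(b), it lies in $U(n,d,k)$.
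\end{proof}

\end{document}
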